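# Absence of phase transitions in the weakly coupled one-component Yukawa system

Claude

*Autonomous unpublished manuscript*

**Abstract**

The three-dimensional classical gas with repulsive Yukawa interaction is proved to have no phase transition at coupling $\Gamma\le1$, whatever the screening length. The Gibbs state is unique, correlations decay exponentially, and the free energy is analytic in density and temperature. For weak screening, the range of activities covered is exponentially larger than that of the known criteria. The same properties hold at the liquid-gas critical point predicted by the ring approximation, so that this point is spurious.

## 1. Introduction

In [1] a liquid-gas transition with order parameter exponent $1/3$ was reported for particles with the repulsive potential

$$v(r)=\frac{A}{4\pi r}e^{-ar},\qquad A,a>0. \tag{1}$$

That work uses the quadratic (ring) approximation to the partition function, without an estimate of the error. The exact system at temperature $T$ and density $n$ is described by the screening parameter $a\ell$ and the coupling parameter $\Gamma$, where

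$$\ell=\frac{A}{4\pi T},\qquad \Gamma=\ell\left(\frac{4\pi n}{3}\right)^{1/3}.$$

Simulations show a fluid that freezes only at $\Gamma\approx170$ or above [2].

Rigorous information comes from general criteria for repulsive gases, expressed through the activity $z$ and the Mayer function $f=1-e^{-v/T}$. The Mayer series [3] and the recursion of Michelen and Perkins [4] exclude a transition for $z\int f<1/e$ and $z\int f<e$, respectively. Recently Göbel et al. [5], building on the spectral gap of Kondratiev, Kuna and Ohlerich [6], proved uniqueness and analyticity for

$$z<z_{\rm spec}=\Big(\sup_k\,[-\tilde f(k)]\Big)^{-1}, \tag{2}$$

where $\tilde f$ is the Fourier transform. Chan [7] obtained exponential decay of correlations under the same condition by the Helffer–Sjöstrand and Combes–Thomas methods. However, as shown in Section 7, the values of $\Gamma$ allowed by (2) shrink to zero as $a\ell\to0$. For unscreened charges, the expansions of Brydges and Federbush [8] and Imbrie [9] apply at sufficiently small coupling, with modified short-range forces and particular boundary conditions. A fluid phase of the two-dimensional plasma was established in [10].

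Our aim is to exclude a phase transition for the exact potential (1) in the whole region $\Gamma\le1$, for every $a$. We start from the quadratic form of [6, 7] and retain a positive term that is discarded there. This term is estimated by a Lyapunov-type inequality, an idea used for diffusions in [11]. The estimate rests on a mean value property of the potential, whose Coulomb analogue underlies the isotropic averaging of [12]. Their combination in Section 4 is the main new step.

## 2. Thermodynamic potential

Put $u=v/T=\ell e^{-ar}/r$, so that $\|u\|_1=4\pi\ell/a^2$. For a configuration $\eta\subset\mathbb R^3$, let $N(\eta)$ be the number of particles, $H(\eta)$ the sum of $u$ over pairs, and $U_\eta(x)=\sum_{y\in\eta}u(x-y)$. For an integrable activity profile $0\le\lambda(x)\le z$ the partition function is

$$Z=\int d\eta\;e^{-H(\eta)}\prod_{y\in\eta}\lambda(y),\qquad \int d\eta=\sum_{k\ge0}\frac1{k!}\int dx_1\cdots dx_k .$$

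The corresponding average $E$ satisfies

$$E\sum_{x\in\eta}X(x,\eta\setminus x)=E\int\rho(x,\eta)X(x,\eta)\,dx,\qquad \rho(x,\eta)=\lambda(x)e^{-U_\eta(x)}. \tag{3}$$

For integrable $\lambda$, Eq. (3) determines the measure, as one sees by applying it to each particle number in turn. For $\lambda\equiv z$ its solutions are the infinite-volume Gibbs states [13], and at least one exists [14]. In either case (3) bounds the $k$-point correlation function by $\lambda(x_1)\cdots\lambda(x_k)$.

The pressure is $P=Tp$, where $p=\lim|\Lambda|^{-1}\ln Z$ for $\lambda=z1_\Lambda$ and growing cubes $\Lambda$. The density is $n=z\,\partial p/\partial z$, and the Helmholtz free energy is obtained from $p$ by the Legendre transformation [3].

**Theorem.** *Suppose that one of the conditions*

$$\text{(a)}\quad z\ell^3<\frac13\exp\frac{3}{(a\ell)^2},\qquad\qquad\text{(b)}\quad z\|f\|_1<11 \tag{4}$$

*holds. Then the Gibbs state is unique, its correlations decay exponentially, and $p$ is jointly real analytic in $z$ and $T$.*

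*The region (4) contains all states with $\Gamma\le1$, for every $a>0$. It also contains the critical point of [1]. At all these states the free energy is analytic in $n$ and $T$, and $\partial P/\partial n>0$.*

The new case is (a). Condition (b) implies (2), so that at fixed $T$ it is covered by [5]. We include it for the application to [1].

In Sections 3–6 the unit of length is $\ell$. The mean value property fails near a hard wall, so we work with soft walls. A pair $(\psi,V)$, and the profile $\lambda=ze^{-\psi-V}$, will be called *admissible* if

- $\psi\ge0$, $|\psi(x)-\psi(y)|\le|x-y|/40$, and $e^{-\psi}$ is integrable;
- $V=u*\nu$ for a nonnegative measure $\nu$, and $V$ is locally integrable.

Thus $V$ is the potential of an arbitrary system of fixed charges. The constants in Sections 3 and 4 do not depend on the admissible pair.

## 3. The Fourier transform of the Mayer function

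Two balls of diameter $s$ with centres at distance $r<s$ overlap in the volume

$$\chi_s(r)=\frac{\pi}{12}(2s^3-3s^2r+r^3).$$

Set $\chi_s=0$ for $r\ge s$. Since $\chi_s$ is the self-convolution of a ball, $0\le\tilde\chi_s\le(\pi s^3/6)^2$. We use the decomposition of Hainzl and Seiringer [15],

$$f(r)=\int_0^\infty m(s)\chi_s(r)\,ds,\qquad m(r)=-\frac2\pi\left(\frac{f''}{r}\right)'.$$

It holds because both sides have the same second derivative and vanish at infinity.

With $\sigma=1+ar$ one has

$$u'=-\frac{u\sigma}{r},\qquad u''=\frac{u(\sigma^2+1)}{r^2},\qquad u'''=-\frac{u(\sigma^3+3\sigma+2)}{r^3}.$$

Substitution gives

$$m=-\frac{2\sigma ue^{-u}}{\pi r^4}\,q,\qquad q=\sigma^2(3u-1-u^2)+(\sigma+3)u-\Big(\sigma+3+\frac3\sigma\Big).$$

Only the set where $q>0$ contributes negatively to $\tilde f$. Taking $u$ as the integration variable, with $|du|=u\sigma\,dr/r$ and $r=e^{-ar}/u$, we find

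$$-\tilde f(k)\le\frac\pi{18}\int_0^\infty e^{-3ar}u^{-3}e^{-u}q_+\,du .$$

Now $3u-1-u^2\le u$ and $\sigma+3+3/\sigma>6.4$. Also $\sigma^2+\sigma+3=5+3ar+(ar)^2\le5e^{3ar/4}$. Together with the elementary inequality $t-b\le27t^4/(256b^3)$ for $t,b>0$, this gives

$$q\le5e^{3ar/4}u-6.4\le0.252\,e^{3ar}u^4.$$

Since $\int_0^\infty ue^{-u}du=1$ and $0.252\,\pi/18<0.044$, we obtain for all $a$

$$\tilde f(k)\ge-\frac1{20}. \tag{5}$$

A second bound holds because $f$ is radially decreasing, and hence a positive superposition of indicator functions of balls. The normalized transform of a ball, $3(\sin t-t\cos t)/t^3$, has minimum $-0.086\ldots$ (cf. [5]). Therefore

$$\tilde f(k)\ge-\frac{\|f\|_1}{11}. \tag{6}$$

## 4. Estimate of correlations

Let $\lambda$ be admissible and write $D_yF(\eta)=F(\eta\cup y)-F(\eta)$. For bounded real functions $X(x,\eta)$ introduce

$$\langle X,Y\rangle=E\int\rho XY\,dx,\qquad \mathcal E(X)=E\iint\rho(x,\eta)\rho(y,\eta)e^{-u(x-y)}\big(D_yX(x,\eta)\big)^2dx\,dy,$$

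and the quadratic form

$$Q(X)=\|X\|^2+\mathcal E(X)+E\iint f(x-y)\,(\rho X)(x,\eta)\,(\rho X)(y,\eta)\,dx\,dy .$$

We first show that, under (4), there is $c>0$ such that

$$Q(X)\ge c\|X\|^2. \tag{7}$$

In case (b) this follows from (6) and $\rho\le z$, with $c=1-z\|f\|_1/11$. In case (a), $\rho$ can be exponentially large, and the term $\mathcal E$ is needed.

Fix $x$ and put

$$g(y)=\frac{e^{-|y-x|}}{|y-x|},\qquad M(\eta)=\sum_{y\in\eta}g(y),\qquad h(y,\eta)=\frac{g(y)}{2+2M(\eta)+3g(y)} .$$

The function $h$ is chosen so that

$$\sum_{y\in\eta}\frac{h}{1-h}(y,\eta\setminus y)=\frac{M(\eta)}{2(1+M(\eta))}\le\frac12 .$$

Apply the inequality $(s-t)^2\ge hs^2-\frac h{1-h}t^2$ with $s=X(x,\eta)$ and $t=X(x,\eta\cup y)$. In the term containing $t$, use the identity $\rho(x,\eta)e^{-u(x-y)}=\rho(x,\eta\cup y)$, and then (3) in the variable $y$. The result is

$$\mathcal E(X)\ge E\int\rho X^2\Big(I-\frac12\Big)dx,\qquad I(x,\eta)=\int\rho(y,\eta)e^{-u(x-y)}h(y,\eta)\,dy. \tag{8}$$

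Let us estimate $I$ at a point where $\rho(x,\eta)>8$. By (a) we have $8<z<8e^{3/a^2-3}$. Hence $a<1$ and

$$W:=U_\eta(x)+V(x)\le\ln\frac z8\le\frac{3(1-a^2)}{a^2}.$$

Denote by square brackets the average in $y$ with the probability density $g(y)/4\pi$. A Fourier transformation gives the mean value identity

$$\frac{e^{-r}}{4\pi r}*u=\frac1{1-a^2}\Big(u-\frac{e^{-r}}r\Big).$$

Since all charges are nonnegative, it follows that

$$[U_\eta+V]\le\frac{W-M}{1-a^2}\le W+3-M .$$

Direct integration gives $[\,|y-x|\,]=2$, $[u(x-y)]=1/(1+a)$ and $[g]=1/2$. In particular $[\psi]\le\psi(x)+1/20$, and so

$$[\ln\rho(y,\eta)]\ge\ln\rho(x,\eta)+M-3-\frac1{20}.$$

Moreover $h\ge ge^{-3g/2}/(2+2M)$. Jensen's inequality now yields

$$I\ge\frac{2\pi}{1+M}\,\rho(x,\eta)\exp\Big(M-3-\frac1{20}-1-\frac34\Big)\ge2\pi e^{-4.8}\rho(x,\eta)>\frac{\rho(x,\eta)}{20}.$$

Here the factor $e^M$ compensates for the reduction of $h$ in crowded configurations.

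At points where $\rho\le8$ we use only $I\ge0$. Thus $I\ge\rho/20-2/5$ everywhere, and (8) becomes

$$\mathcal E(X)\ge\frac1{20}E\int\rho^2X^2dx-\frac9{10}\|X\|^2 .$$

By (5), the last term of $Q$ is at least $-\frac1{20}E\int\rho^2X^2dx$. This proves (7) in case (a), with $c=1/10$.

We pass from (7) to correlations by the method of [7]. Consider the birth-and-death process with generator

$$\mathcal L\varphi=\int\rho(y,\eta)D_y\varphi(\eta)\,dy-\sum_{y\in\eta}D_y\varphi(\eta\setminus y).$$

By (3) it is reversible. Its total birth rate is bounded and each particle dies at rate one, so it is nonexplosive and returns to the empty configuration in finite mean time.

For bounded real $F$ and $\varepsilon>0$, the resolvent therefore gives a bounded solution of $(\varepsilon-\mathcal L)\varphi=F-EF$. Moreover $\varepsilon\varphi\to0$ boundedly as $\varepsilon\to0$. Put $X(x,\eta)=D_x\varphi(\eta)$. For square-integrable $G$, Eq. (3) gives

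$$\operatorname{Cov}(F,G)=\varepsilon E(\varphi G)+\langle X,DG\rangle. \tag{9}$$

Applying $D_x$ to the equation for $\varphi$, we obtain

$$(\varepsilon+1-\mathcal L^x)X(x,\eta)+\int f(x-y)\rho(y,\eta)X(y,\eta)\,dy=D_xF(\eta). \tag{10}$$

The operator $\mathcal L^x$ acts on $\eta$ and has birth rate $\rho(y,\eta)e^{-u(x-y)}$.

Choose $\gamma\in(0,a/2)$ so small that $z\int f(y)(e^{\gamma|y|}-1)\,dy\le c/2$. For a bounded set $\Delta$ let $w(x)=e^{\gamma\,{\rm dist}(x,\Delta)}$, truncated for the moment at a large constant. Take the scalar product of (10) with $w^2X$ and put $Y=wX$. By (3), the term with $\mathcal L^x$ gives $\mathcal E(Y)$, so that

$$\varepsilon\|Y\|^2+Q(Y)+E\iint f(x-y)\Big(\frac{w(x)}{w(y)}-1\Big)(\rho Y)(x)(\rho Y)(y)\,dx\,dy=\langle Y,wDF\rangle .$$

Since $\rho\le z$, the double integral is at most $\frac c2\|Y\|^2$ in absolute value. Hence (7) gives $\|wX\|\le(2/c)\|wDF\|$. Remove the truncation by monotone convergence, insert the bound in (9), and let $\varepsilon\to0$. We arrive at

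$$|\operatorname{Cov}(F,G)|\le\frac{2z}c\left(\int w^2E|D_xF|^2dx\right)^{1/2}\left(\int w^{-2}E|D_xG|^2dx\right)^{1/2}. \tag{11}$$

The function $G$ may be complex here.

## 5. Uniqueness of the equilibrium state

Let $\eta$ be distributed according to any Gibbs state $\mu$, and put $\psi_L(y)=(|y|-L)_+/40$. Assign each particle $y$ independently to a set $\xi$ with probability $e^{-\psi_L(y)}$, and otherwise to a set $\omega$. Then $\xi$ is almost surely finite, and $\omega$ lies outside the ball of radius $L$.

By (3), the conditional law of $\xi$ given $\omega$ again satisfies (3), now with $\lambda=ze^{-\psi_L-U_\omega}$. It is therefore the finite Gibbs measure with this profile.

The bounds on the first two correlation functions give

$$EU_\omega(y)^2\le\Big(z\int_{|y'|>L}u(y-y')\,dy'\Big)^2+z\int_{|y'|>L}u(y-y')^2\,dy'. \tag{12}$$

Since $u\in L^1\cap L^2$, the right side is uniformly bounded and tends to zero for each $y$ as $L\to\infty$. In particular, the pairs $(\psi_L,tU_\omega)$ with $0\le t\le1$ are almost surely admissible. Denote the corresponding averages by $E_t$.

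Let $F$ be bounded and depend only on the particles in a bounded set $\Delta$. Take $L$ so large that the ball contains $\Delta$. Then

$$\frac d{dt}E_tF=-\operatorname{Cov}_t\Big(F,\sum_{y\in\xi}U_\omega(y)\Big).$$

Apply (11), integrate over $t$, and average over $\omega$. This gives

$$|\mu(F)-E_0F|\le C_F\left(\int w(y)^{-2}\,EU_\omega(y)^2\,dy\right)^{1/2}.$$

By (12), the right side tends to zero as $L\to\infty$. The average $E_0F$ does not depend on $\mu$, and hence the Gibbs state is unique.

Estimate (11) passes to this limit. For bounded $F$ and $G$ localized in $\Delta$ and $\Delta'$, it gives

$$|\operatorname{Cov}_\mu(F,G)|\le\frac{8z}c\|F\|_\infty\|G\|_\infty\,(|\Delta||\Delta'|)^{1/2}\,e^{-\gamma\,{\rm dist}(\Delta,\Delta')} .$$

## 6. Analyticity of the pressure

That decay of correlations can exclude zeros of the partition function goes back to Dobrushin and Shlosman [16]. The continuum version in [5] assumes mixing for all profiles $\lambda\le z$. We give an argument that uses admissible profiles only.

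Multiply the activity by $e^{i\alpha}$ and the energy by $1+i\tau$, with $\alpha,\tau$ real. Write $\zeta=(\alpha,\tau)$ and $|\zeta|=|\alpha|+|\tau|$. The partition function becomes

$$Z_\zeta(\psi,V)=Z_0(\psi,V)\,Ee^{iS(\eta)},\qquad S(\eta)=\alpha N(\eta)-\tau\Big(H(\eta)+\sum_{y\in\eta}V(y)\Big).$$

Since $Ve^{-V}\le1$, the bounds on correlation functions give

$$E|S|\le|\zeta|\,(2+z\|u\|_1)\,z\int e^{-\psi}. \tag{13}$$

With $u_x=u(\cdot-x)$, define

$$R_\zeta(x;\psi,V)=\frac{Z_\zeta(\psi,V+u_x)}{Z_\zeta(\psi,V)} .$$

Then $R_0=Ee^{-U_\eta(x)}\in(0,1]$. Along a path of admissible pairs on which $Z_\zeta\ne0$,

$$\frac d{dt}\ln Z_\zeta=-\int\big(\dot\psi+(1+i\tau)\dot V\big)\,ze^{i\alpha-\psi-(1+i\tau)V}R_\zeta\,dy. \tag{14}$$

Fix an admissible wall $\psi_0$ and a number $\delta\le1$. Consider the property

$$Z_\zeta(\psi,V)\ne0,\qquad|R_\zeta(x;\psi,V)-R_0(x;\psi,V)|\le\delta \tag{15}$$

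for all $x$ and all admissible pairs with $\psi\ge\psi_0$. We shall find $\delta$ and $\zeta_0\le\delta/4$, independent of $\psi_0$, such that for $|\zeta|\le\zeta_0$ property (15) implies itself with $\delta/2$ in place of $\delta$.

Assume (15), so that $|R_\zeta|\le2$. Integration of (14) along $\psi+t$, $0\le t<\infty$, gives

$$\big|\ln|Z_\zeta(\psi,V)|\big|\le2z\int e^{-\psi}. \tag{16}$$

Next integrate (14) along $V+tu_y$, $0\le t\le1$, and subtract the same expression at $\zeta=0$. For every admissible potential $V$,

$$e^{-V}\big|(1+i\tau)e^{i\alpha-i\tau V}R_\zeta-R_0\big|\le\delta+4|\zeta|\le2\delta .$$

Consequently

$$R_\zeta(y;\psi,V)=R_0(y;\psi,V)\,e^{\vartheta},\qquad|\vartheta|\le2\delta z\,(u*e^{-\psi})(y). \tag{17}$$

Now fix $x$ and $(\psi,V)$. Dig a soft hole of radius $L$ around $x$ by setting

$$\psi'(y)=\max\{\psi(y),\,(L-|y-x|)/40\}.$$

This wall is again admissible, and $\psi'\ge\psi_0$. Let $\eta$ have the real Gibbs distribution for $(\psi,V)$. Form $\omega\subset\eta$ by keeping each particle $y$ independently with probability $1-e^{\psi(y)-\psi'(y)}$. The set $\omega$ lies in the ball $B_L$ of radius $L$ about $x$.

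Define

$$\Phi(\omega)=\frac{Z_\zeta(\psi',V+U_\omega)}{Z_0(\psi',V+U_\omega)}\cdot\frac{Z_0(\psi',V)}{Z_\zeta(\psi',V)} .$$

Split the factor of each particle as $e^{-\psi}=(e^{-\psi}-e^{-\psi'})+e^{-\psi'}$ in both partition functions that define $R_\zeta$. Integration over the particles of the second kind gives the exact formula

$$R_\zeta(x;\psi,V)=\frac{E\big(F\,e^{iS(\omega)-i\tau U_\omega(x)}\,\Phi(\omega\cup x)\big)}{E\big(e^{iS(\omega)}\,\Phi(\omega)\big)},\qquad F=e^{-U_\eta(x)}. \tag{18}$$

We have $\Phi(\emptyset)=1$. By (17), applied to the pair $(\psi',V+U_\omega)$, we have $\Phi(\omega\cup y)=\Phi(\omega)e^\vartheta$, where

$$|\vartheta|\le\delta k_L(y-x),\qquad k_L=2z\,u*e^{-(L-|\cdot|)_+/40}.$$

The functions $k_L$ are bounded by $K=2z\|u\|_1$ and tend to zero pointwise as $L\to\infty$. If $\delta K\le1$, it follows that

$$|D_y\Phi(\omega)|\le2\delta k_L(y-x)\,|\Phi(\omega)|,\qquad|\Phi(\omega)-1|\le e^{\delta KN(\omega)}-1. \tag{19}$$

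The bounds on correlation functions give $Et^{N(\omega)}\le e^{(t-1)z|B_L|}$ for $t\ge1$. Thus for $\delta$ below a threshold depending only on $L,z,a$, we have $E|\Phi-1|^2\le1/16$. Then $|E\Phi|\ge3/4$ and $E|\Phi|^2\le4$.

Estimate (13) holds for $S(\omega)$ with $|B_L|$ in place of $\int e^{-\psi}$, and $EU_\omega(x)\le z\|u\|_1$. We use $|e^{is}-1|^2\le2|s|$ and the Cauchy–Schwarz inequality. Deleting the phases then changes the numerator and the denominator of (18) by a total of at most $C_L|\zeta|^{1/2}$.

After this deletion, the numerator minus $R_0$ times the denominator equals

$$\operatorname{Cov}(F,G)+E(F\,D_x\Phi),\qquad G(\eta)=E\big(\Phi(\omega)\mid\eta\big). \tag{20}$$

We have $|D_yF|\le f(y-x)$, while (19) gives $E|D_yG|^2\le16\delta^2k_L(y-x)^2$. By (11) with $\Delta=\{x\}$, expression (20) is at most $\delta\epsilon_L$ in absolute value, where

$$\epsilon_L=4k_L(0)+\frac{8z}c\left(\int f^2e^{2\gamma|y|}dy\right)^{1/2}\left(\int k_L^2e^{-2\gamma|y|}dy\right)^{1/2}.$$

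By dominated convergence, $\epsilon_L\to0$ as $L\to\infty$.

Choose first $L$ with $\epsilon_L\le1/8$, then $\delta$ as required above, and finally $\zeta_0\le\delta/4$ with $C_L\zeta_0^{1/2}\le\delta/8$. The denominator of (18) then has modulus at least $1/2$, and

$$|R_\zeta-R_0|\le2\Big(\frac\delta8+\frac\delta8\Big)=\frac\delta2 .$$

This is the required improvement of (15).

For fixed $\psi_0$, the functions $Z_\zeta(\psi,V)$ with $\psi\ge\psi_0$ are uniformly bounded, and by (13) they are uniformly Lipschitz in $\zeta$. Whenever (15) holds, (16) bounds them uniformly away from zero. The improved estimate at one value of $\zeta$ therefore implies (15) in a neighbourhood of it, of radius independent of that value. Starting from $\zeta=0$, we obtain (15) and (16) for all $|\zeta|\le\zeta_0$.

All constants can be chosen locally uniformly in the open region (4). Take $V=0$ and $\psi_\Lambda={\rm dist}(\cdot,\Lambda)/80$, which remains admissible at nearby temperatures. The partition function is analytic in $z$ and $1/T$ for ${\rm Re}\,(1/T)>0$. We have shown that it has no zeros in a complex neighbourhood of the given point, independent of $\Lambda$, and that $|\Lambda|^{-1}\ln|Z|$ is bounded there.

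For real parameters, the positivity of $u$ shows that replacing the hard wall by $\psi_\Lambda$ changes $\ln Z$ by at most $z\int_{\Lambda^c}e^{-\psi_\Lambda}=o(|\Lambda|)$. Vitali's theorem, applied to $Z^{1/|\Lambda|}$, now shows that $p$ is jointly analytic in $z$ and $T$. The derivatives of $|\Lambda|^{-1}\ln Z$ converge to those of $p$.

## 7. The equation of state and the predicted critical point

It remains to express (4) through the density. We restore $\ell$ and keep the soft wall $\psi_\Lambda$.

By (3) and Jensen's inequality, the one-particle density satisfies $n_\Lambda(x)\ge z\exp(-u*n_\Lambda(x))$ for $x\in\Lambda$. Averaging over $\Lambda$, using Jensen's inequality again, and passing to the limit, we obtain

$$n\le z\le ne^{n\|u\|_1}. \tag{21}$$

We also need Ginibre's lower bound on fluctuations [17]. Put $J=N-\int\rho\,dx$. Eq. (3) gives $E(GJ)=E\int\rho\,D_yG\,dy$. Taking $G=1,N,J$ in turn, we find

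$$EJ=0,\qquad E(NJ)=EN,\qquad EJ^2\le(1+z\|f\|_1)\,EN.$$

The Cauchy–Schwarz inequality yields $\operatorname{Var}N\ge EN/(1+z\|f\|_1)$, and hence $\partial n/\partial z>0$. By the implicit function theorem, $z$, $P$ and the free energy are analytic in $n$ and $T$ throughout (4), with $\partial P/\partial n>0$.

By (21) and continuity, a density $n$ is attained within (4) whenever the number $ne^{n\|u\|_1}$, taken as an activity, satisfies (4). For $\Gamma\le1$ we have

$$n\ell^3\le\frac3{4\pi}<\frac13,\qquad n\|u\|_1=\frac{3\Gamma^3}{(a\ell)^2}\le\frac3{(a\ell)^2}.$$

Thus condition (a) covers all states with $\Gamma\le1$.

The critical point of [1] is

$$n_c=\frac{a^3}{12\pi\sqrt3},\qquad T_c=\frac{Aa}{24\pi\sqrt3}.$$

There $a\ell=6\sqrt3$ and $n_c\|u\|_1=2$. Using $f\le1$ for $ar<2$ and $f\le u$ elsewhere, we find

$$\|f\|_1\le\frac{4\pi}{a^3}\Big(\frac83+18\sqrt3\,e^{-2}\Big),\qquad n_ce^2\|f\|_1\le\frac{8e^2}{9\sqrt3}+6<9.8 .$$

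This point therefore lies inside region (b), and the theorem is proved.

The exact system thus has no coexistence curve near $(n_c,T_c)$. The exponent $1/3$ does not hold within the ring approximation either. With $x=nA/(a^2T)$, the chemical potential of [1], divided by $T$, equals

$$\ln x+x-3\sqrt3\,\frac{T_c}{T}\sqrt{1+x}$$

up to a function of $T$. Let $\theta=1-T/T_c$. Near $x=2$ the $x$-derivative of this expression is, to leading order, a positive multiple of $(x-2)^2/24-\theta$. Maxwell's rule gives $x-2\simeq\pm\sqrt{72\theta}$ for the coexisting phases. Their densities then satisfy $(n_2-n_1)/2\simeq3\sqrt2\,n_c\,\theta^{1/2}$, with the classical exponent.

Finally, let us compare (a) with criterion (2) as $a\to0$, again with $\ell=1$. The Mayer function converges locally uniformly to $f_0=1-e^{-1/r}$. This function is not positive definite, since it violates the necessary condition $1-f_0(2r)\le4(1-f_0(r))$ at small $r$. Some compactly supported test function therefore has a negative quadratic form, uniformly for small $a$. Hence $z_{\rm spec}$ remains bounded, whereas (a) extends to $\frac13e^{3/a^2}$.

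To compare the densities, divide space into cubes of diameter $1/a$. Drop the interaction between different cubes and use $u\ge a/e$ inside each. At bounded $z$ this gives

$$p\le Ca^3\ln\sum_{k\ge0}\frac{(za^{-3})^k}{k!}\,e^{-ak(k-1)/(2e)}=O(a^2\ln^2a).$$

By convexity in $\ln z$ we have $n(z)\le p(ez)$. Criterion (2) therefore reaches only $\Gamma^3=O(a^2\ln^2a)$, while (a) reaches $\Gamma=1$ for every $a$.

## 8. Conclusion

The repulsive Yukawa system has a single analytic phase throughout the weak-coupling region $\Gamma\le1$, with no modification of the potential and no restriction on screening or boundary conditions. If the system freezes at finite $\Gamma$ in the weak-screening limit, as simulations indicate [2], then the exponential dependence on $(a\ell)^{-2}$ in (4a) is of the correct form, although its constant is far from optimal.

The proof does not address freezing or potentials with an attractive part. The decay rate $\gamma$ and the size of the zero-free neighbourhood depend on $a$, so no statement is made about the unscreened plasma.
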